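\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\renewcommand{\emph}[1]{{\bfseries\itshape{#1}}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title[Long closed chains and ring molecules]{The topology of long closed kinematic chains and ring molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the configuration space of a closed spatial chain with $n$ revolute joints. Using a discrete variational principle on the Euclidean group we prove that, for chains of bounded and nondegenerate geometry, this space has the homotopy and homology groups of $\T^{n-1}\times\Omega S^2$ in a range of degrees proportional to $n$. In particular, for every bond angle, the space of equilateral equiangular $n$-gons (the conformation space of a cycloalkane) is connected for all large $n$. For long ring molecules we also prove that the conformation space is irreducible, and that any two conformations in a dense open subset are joined by finitely many concerted rotations of seven consecutive torsion angles. In contrast, a nearly stretched chain with fixed ends may have exponentially many components. Thus, the bound of $16$ self-motion manifolds quoted in robotics is false.
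\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The configuration spaces of closed linkages have been studied in detail in two cases. For a planar polygon with fixed side lengths there are at most two connected components \cite{KM}, and all the homology groups are known \cite{FS}. There is an equally complete theory for spatial polygons with spherical joints (see \cite{HK,MT}). In both cases the directions of the sides can be chosen independently, and the closure condition is a sum in a vector space.

A spatial chain with revolute joints is different, because its closure condition is a product in the noncommutative group $SE(3)$. This is the standard model of a ring molecule \cite{GS}: the bond lengths and the bond angles are fixed, and the torsion angles about the bonds are free. The basic example is the space $M_n(\alpha)$ of equilateral $n$-gons in $\R^3$ with all their angles equal to $\alpha$, modulo orientation preserving isometries. It is the conformation space of a cycloalkane. As usual, the vertices are labelled and self-intersections are allowed.

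What is known about $M_n(\alpha)$ concerns small values of $n$. Crippen \cite{Cr} treated $n\leq 7$, partly by numerical methods, and O'Hara \cite{OH} determined $M_6(\alpha)$ for all $\alpha$. For the tetrahedral angle, the spaces found for $n=6$ and $n=7$ are disconnected. For cyclooctane, computations indicate the union of a sphere and a Klein bottle meeting along two circles \cite{MTCW} (see also \cite{BL}). As far as we know, for a fixed bond angle it has not been decided whether a long ring has a connected conformation space, and its homology has not been computed in any degree. The question matters in molecular simulation, where closed chains are sampled by the local moves known as concerted rotations \cite{DBT}. One would like to know that these moves reach almost every conformation.

The same spaces appear in robotics, as the sets of configurations of an arm for which the hand has a given pose. Their components are called self-motion manifolds. Following Burdick \cite{Bu}, it is commonly asserted that there are never more than $16$ of them, and that their number tends to decrease when joints are added (see \cite{CTAT} for a recent instance).

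In this paper we answer these questions for long chains. More precisely:
\begin{itemize}
\item[--] We prove that, for a chain of bounded and nondegenerate geometry whose ends are fixed at distance at most $cn$, the configuration space has the homotopy and homology groups of
\[
\T^{n-1}\times\Omega S^2
\]
in degrees up to $cn$, when $n$ is large (Theorem \ref{main}). Here $\Omega S^2$ is the based loop space of the sphere, and $c>0$ depends only on the bounds on the geometry. No genericity is assumed, so the configuration space may be singular.

\item[--] We deduce that, for every $\alpha\in(0,\pi)$ and all large $n$, the space $M_n(\alpha)$ is connected, its fundamental group is $\Z^n$, and its $j$-th homology group is free of rank $\sum_{i\leq j}\binom{n-1}{i}$ for $j\leq cn$ (Theorem \ref{rings}).

\item[--] We prove that the conformation space of a long ring is an irreducible real algebraic set of dimension $n-6$, and that concerted rotations join any two conformations outside a nowhere dense subset of codimension at least two (Theorem \ref{conrot}).

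\item[--] We show that the condition on the ends cannot be removed. Near full extension, the number of self-motion manifolds may grow exponentially with $n$, and it may exceed $16$ for $n=14$ (Theorem \ref{many}).
\end{itemize}
The constants come from a compactness argument. We do not determine the value of $n$ from which $M_n(\alpha)$ is connected.

The proof regards the configuration space as the set of minima of a discrete action sum on sequences in $SE(3)$ with a prescribed product, in the sense of \cite{We,MMM}. The other critical points are equilibria of the chain under a load. The main step is to show that an equilibrium has large Morse index unless the chain is stretched by the load. We then conclude as in Bott's proof of the periodicity theorem \cite[\S 22]{Mi}.

Several ingredients have precedents. The expression of the second variation by Lie brackets is classical in control theory (see \cite{AG,AS}). The principle that singular points of large index do not affect the topology of the fibers of an endpoint map is developed in \cite{ABL}. The closest work on revolute chains is that of Borcea and Streinu \cite{BS}, who computed the Hessian of the end-to-end distance and characterized its maxima. They found that there may be exponentially many maximal configurations, and this is the mechanism behind Theorem \ref{many}. What we add there is the control of the orientation of the hand and the passage to an open set of poses.

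The contents are arranged as follows. Section 2 fixes the notation and introduces the class of chains under study. In Section 3 we prove the index estimate, and in Section 4 we obtain the main theorem from it. Section 5 contains the applications to ring molecules and the example with many components.

\section{The Euclidean group and revolute chains}

\subsection{Lines and wrenches}

Let $G=SE(3)$. The elements of its Lie algebra $\g$ are pairs $(\omega,v)\in\R^3\times\R^3$, representing the velocity fields $x\mapsto\omega\times x+v$, and
\[
[(\omega,v),(\omega',v')]=(\omega\times\omega',\ \omega\times v'-\omega'\times v).
\]
We identify the oriented line through $x$ with unit direction $e$ with the generator $\xi=(e,x\times e)$ of the rotations about it. The pair $(\xi,x)$ is a \emph{pointed line}.

A \emph{wrench} is an element $\mu$ of $\g^*$. We write $\mu(\omega,v)=\tau_0\cdot\omega+f\cdot v$. The vector $f$ is the \emph{force} of $\mu$, and
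\[
\tau(x)=\tau_0+f\times x
\]
is its \emph{moment} at $x$. Neither depends on the choice of the origin. If the moment vanishes at three noncollinear points then $\mu=0$.

Each wrench defines a skew-symmetric form $\sigma(\xi,\xi')=\mu([\xi,\xi'])$ on $\g$. Let $(\xi,x)$ and $(\xi',x')$ be pointed lines with directions $e$ and $e'$. Placing the origin at $x$, we obtain
\begin{align}
\mu(\xi)&=\tau(x)\cdot e,\label{mu}\\
\sigma(\xi,\xi')&=\tau(x)\cdot(e\times e')+(f\times e)\cdot\big((x'-x)\times e'\big).\label{sigma}
\end{align}

\subsection{Revolute chains}\label{chains}

A \emph{revolute chain} with $n$ joints is given by pointed lines $(\eta_1,p_1),\dots,(\eta_n,p_n)$, the axes in a reference position. Its \emph{pose map} is
\[
F:\T^n=(\R/2\pi\Z)^n\longrightarrow G,\qquad F(\theta)=g_1\cdots g_n,\quad g_i=\exp(\theta_i\eta_i).
\]
In the configuration $\theta$, the axes are the pointed lines
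\[
\xi_i=Ad_{g_1\cdots g_{i-1}}\eta_i,\qquad x_i=g_1\cdots g_{i-1}\,p_i .
\]
Since $g_i$ fixes $p_i$, we have $x_1=p_1$, $x_n=F(\theta)p_n$ and $|x_{i+1}-x_i|=|p_{i+1}-p_i|$. Moreover, for $t\in\R^n$ and small $u\in\R$,
\begin{equation}\label{BCH}
\begin{aligned}
F(\theta+ut)&=\exp(ut_1\xi_1)\cdots\exp(ut_n\xi_n)\,F(\theta)\\
&=\exp\Big(u\sum_i t_i\xi_i+\frac{u^2}{2}\sum_{i<j}t_it_j[\xi_i,\xi_j]+O(u^3)\Big)F(\theta).
\end{aligned}
\end{equation}

We will require the links to have bounded size, and any $r$ consecutive axes to span $\g$ together with their brackets, in a uniform way.

\begin{definition}\label{type}
Let $r\geq2$ be an integer and $\delta>0$. A finite or infinite sequence of pointed lines $(\xi_i,x_i)$ is of \emph{type $(r,\delta)$} if:
\begin{enumerate}
\item $|x_{i+1}-x_i|\leq1$ for all $i$;
\item for every block $I=\{i,\dots,i+r-1\}$ of its indices and every wrench $\mu$,
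\[
\max_{j,l\in I}\big\{|\mu(\xi_j)|,\ |\sigma(\xi_j,\xi_l)|\big\}\geq\delta\,\big(|f|+|\tau(x_i)|\big).
\]
\end{enumerate}
A revolute chain is of type $(r,\delta)$ if its axes form a sequence of type $(r,\delta)$ in every configuration.
\end{definition}

These conditions are closed and invariant under $G$. The following examples satisfy them.

\medskip

1.- {\bf Polygonal chains}. Let $p_1,\dots,p_{n+1}$ be the vertices of a polygon and let $\eta_i$ be the line from $p_i$ to $p_{i+1}$. We say that the polygon is \emph{$\varepsilon$-bounded} if its bond lengths belong to $[\varepsilon,1]$ and the sines of its bond angles are at least $\varepsilon$, where $\varepsilon>0$.

Suppose that two consecutive axes $\xi,\xi'$ meet at the vertex $x$. By (\ref{mu}) and (\ref{sigma}), the numbers $\mu(\xi)$, $\mu(\xi')$ and $\sigma(\xi,\xi')$ are the products of $\tau(x)$ with the basis $e,e',e\times e'$. Four consecutive axes meet at three noncollinear vertices. Therefore, for $r=4$, the maximum in Definition \ref{type} vanishes only if $\mu=0$. The $\varepsilon$-bounded polygons with four bonds starting at the origin form a compact set. Thus, the chain is of type $(4,\delta)$, with $\delta$ depending only on $\varepsilon$.

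\medskip

2.- {\bf Ring molecules}. Prescribe $n$ bond lengths and $n$ bond angles in cyclic order, satisfying the above bounds. The \emph{conformation space} of this $\varepsilon$-bounded ring is the set of closed polygons with these data, modulo $G$.

Choose an open polygon $p_0,\dots,p_{n+2}$ with the same data, repeated periodically, and let $\eta_i$ be the line from $p_i$ to $p_{i+1}$, for $1\leq i\leq n$. Then $\T^n$ parametrizes the open polygons with these data which start with $p_0,p_1,p_2$. The coordinate $\theta_i$ is the \emph{torsion angle} about the $i$-th bond, up to an additive constant. The last three vertices are the images of $p_n,p_{n+1},p_{n+2}$ under $F(\theta)$. Let $g\in G$ be the unique motion which takes $p_n,p_{n+1},p_{n+2}$ to $p_0,p_1,p_2$. It follows that the conformation space is $F^{-1}(g)$, and
\begin{equation}\label{ringends}
|gp_n-p_1|\leq1 .
\end{equation}
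The space $M_n(\alpha)$ is the case of unit lengths and equal angles.

\medskip

3.- {\bf Peptide chains}. In the usual model of a protein backbone, the axes come in pairs which cross at the $\alpha$-carbons. Suppose that all the residues have the same geometry and that three consecutive $\alpha$-carbons cannot be collinear. The argument of Example 1 shows that, after a change of scale, the chain is of type $(7,\delta)$, with $\delta$ independent of $n$.

\section{Equilibria of long chains}

In this section we fix $(r,\delta)$. All the sequences of pointed lines are of this type.

An \emph{equilibrium} is a finite or infinite sequence $(\xi_i,x_i)$ together with a wrench $\mu\neq0$ such that $\mu(\xi_i)=0$ for all $i$. In view of (\ref{BCH}), we consider the quadratic form
\[
Q(t)=\sum_{i<j}t_it_j\,\sigma(\xi_i,\xi_j)
\]
on the space of real sequences $t$ with finite support. If every index in the support of $t$ is smaller than every index in the support of $t'$, then
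\begin{equation}\label{add}
Q(t+t')=Q(t)+Q(t')+\sigma\Big(\sum t_i\xi_i,\sum t'_j\xi_j\Big).
\end{equation}

\begin{definition}
An equilibrium is \emph{taut} if there is no subspace of dimension $7$ on which $Q$ is negative definite.
\end{definition}

Since $\dim\g=6$, an equilibrium which is not taut admits a sequence $t$ with $\sum t_i\xi_i=0$ and $Q(t)<0$.

Tautness is preserved by restricting to an interval of indices, by the action of $G$ and by multiplying $\mu$ by a positive number. It is also preserved by termwise limits, because negative definiteness on a given subspace of dimension $7$ is an open condition on finitely many terms. This gives a \emph{compactness property}. Consider taut equilibria indexed by $i=0,1,\dots$, whose lengths are infinite or tend to infinity, normalized by $x_0=0$ and $|f|+|\tau_0|=1$. Then a subsequence converges termwise to an infinite taut equilibrium.

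Note also that, by Definition \ref{type}, each block $\{i,\dots,i+r-1\}$ of an equilibrium contains indices $j<l$ with
\begin{equation}\label{pair}
|\sigma(\xi_j,\xi_l)|\geq\delta\,\big(|f|+|\tau(x_i)|\big).
\end{equation}

First, we show that a pair of noncommuting axes cannot recur in a taut equilibrium.

\begin{lemma}\label{recur}
Suppose that an equilibrium has indices $j_1<l_1<j_2<l_2<\cdots$ such that $\xi_{j_a}\to\xi$ and $\xi_{l_a}\to\xi'$ in $\g/\ker\sigma$, with $\sigma(\xi,\xi')\neq0$. Then it is not taut.
\end{lemma}

\begin{proof}
Let $Q_0$ be the quadratic form of the sequence $\xi,\xi',\xi,\xi',\dots$ with $28$ terms, and divide these terms into seven consecutive blocks of four. Put $\kappa=-\operatorname{sign}\sigma(\xi,\xi')$. On the vector with entries $(1,\kappa,-1,-\kappa)$ in one block and zero elsewhere, $Q_0$ takes the value $2\kappa\,\sigma(\xi,\xi')<0$. The corresponding linear combination of $\xi$ and $\xi'$ is zero. Thus, by (\ref{add}), $Q_0$ is negative definite on the span of these seven vectors.

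As $a\to\infty$, the restriction of $Q$ to the indices $j_a,l_a,\dots,j_{a+13},l_{a+13}$ converges to $Q_0$. The result follows.
\end{proof}

Next, we prove that an infinite taut equilibrium must escape along the line of its force, in a definite direction.

\begin{proposition}\label{escape}
In a taut equilibrium indexed by all $i\geq0$, we have $f\neq0$ and $f\cdot x_i\to-\infty$.
\end{proposition}

\begin{proof}
(i) {\it The force is not zero.} Suppose that $f=0$. Then $\tau(x)=\tau_0\neq0$ for all $x$, and the translations belong to $\ker\sigma$. So the classes of the $\xi_i$ in $\g/\ker\sigma$ lie in a compact set. We apply (\ref{pair}) to infinitely many disjoint blocks and pass to a convergent subsequence of the resulting pairs. This contradicts Lemma \ref{recur}.

Thus, no infinite taut equilibrium has zero force, and we may assume that $|f|=1$.

\medskip

(ii) {\it The moments $\tau(x_i)$ are bounded.} Suppose that $|\tau(x_i)|\to\infty$ along a subsequence. For each such $i$, delete the terms before $i$, translate $x_i$ to the origin and divide $\mu$ by $1+|\tau(x_i)|$. The compactness property gives an infinite taut equilibrium with zero force, which contradicts (i).

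Write $x_i=z_if+u_i$, with $u_i\perp f$. Since $\tau(x_i)=\tau_0+f\times u_i$, the vectors $u_i$ are bounded. We must prove that $z_i\to-\infty$.

\medskip

(iii) {\it No subsequence of $(z_i)$ is bounded.} Otherwise, there are infinitely many disjoint blocks of $r$ indices whose points lie in a fixed bounded set. Their lines lie in a compact subset of $\g$. Again, (\ref{pair}) and Lemma \ref{recur} give a contradiction.

\medskip

(iv) {\it No subsequence of $(z_i)$ tends to $+\infty$.} Let $e_i$ be the direction of $\xi_i$ and put $w_i=f\times e_i$. We have $|e_i\times e_j|\leq|w_i|+|w_j|$. Using (\ref{sigma}) and (ii), we find a constant $C_0$ such that
\begin{equation}\label{split}
\sigma(\xi_i,\xi_j)=(z_j-z_i)\,w_i\cdot w_j+b_{ij},\qquad |b_{ij}|\leq C_0(|w_i|+|w_j|)\leq2C_0,
\end{equation}
for all $i,j$. A pair as in (\ref{pair}) then satisfies $\delta\leq(r+C_0)(|w_j|+|w_l|)$. Hence every block of $r$ indices contains an index $j$ with
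\[
|w_j|\geq\delta':=\frac{\delta}{2(r+C_0)}.
\]

Suppose that $(z_i)$ is unbounded above, and let $D>0$. We may choose nine increasing indices with $|w_j|\geq\delta'$ and such that $z_j$ increases by at least $D$ from each to the next. Relabel them $1,\dots,9$. For $t$ supported on these indices, put $W_a=t_1w_1+\dots+t_aw_a$ and $W_0=0$. The vectors $w_j$ lie in the plane $f^\perp$, so the condition $W_9=0$ defines a subspace of dimension at least $7$. On this subspace,
\begin{align*}
\sum_{a<b}t_at_b(z_b-z_a)\,w_a\cdot w_b&=\sum_{a=1}^{8}(z_{a+1}-z_a)\,W_a\cdot(W_9-W_a)\\
&\leq-D\sum_{a=1}^8|W_a|^2 .
\end{align*}
Moreover, $\delta'|t_a|\leq|W_a|+|W_{a-1}|$, which gives $\delta'^2|t|^2\leq4\sum|W_a|^2$. Since $\sum_{a<b}|t_at_b|\leq4|t|^2$, it follows from (\ref{split}) that
\[
Q(t)\leq\big(8C_0-\tfrac14D\delta'^2\big)|t|^2 .
\]
For large $D$ this contradicts tautness.

\medskip

From (iii) and (iv) we conclude that $z_i\to-\infty$.
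\end{proof}

\begin{corollary}\label{window}
There is an integer $K=K(r,\delta)$ such that every taut equilibrium indexed by $0,\dots,K$ satisfies
\[
f\cdot(x_j-x_0)<-|f|\qquad\text{for some } j\in\{1,\dots,K\}.
\]
In particular, its force is not zero.
\end{corollary}

\begin{proof}
Otherwise, the compactness property gives an infinite taut equilibrium with $f\cdot x_j\geq-|f|$ for all $j$. This contradicts Proposition \ref{escape}.
\end{proof}

From now on we put $C=K+2$. We can now prove the index estimate. For later use, we allow a set $S$ of joints to be locked.

\begin{theorem}\label{index}
Let $(\xi_i,x_i)$, $1\leq i\leq n$, be a sequence of type $(r,\delta)$, let $S$ be a set of $s$ indices and let $\rho\geq0$. Suppose that $\mu\neq0$ is a wrench such that
\[
\mu(\xi_i)=0\ \text{ for all } i\notin S,\qquad f\cdot(x_n-x_1)\geq-\rho|f|.
\]
Then the space $\{t\in\R^n\mid t_i=0\text{ for }i\in S,\ \sum t_i\xi_i=0\}$ has a subspace of dimension at least
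\[
\frac{n-C\rho}{C^2}-s-1
\]
on which $Q$ is negative definite.
\end{theorem}

\begin{proof}
We move along the indices, starting at $i=1$. While $i+K<n$, we examine the interval $I=\{i,\dots,i+K\}$ and make one of the following steps:
\begin{enumerate}
\item[(a)] If $I$ meets $S$, we move to $i+K+1$.
\item[(b)] If $I$ does not meet $S$ and the equilibrium indexed by $I$ is not taut, we move to $i+K+1$.
\item[(c)] In the remaining case, Corollary \ref{window} gives $j\in I$ with $f\cdot(x_j-x_i)<-|f|$, and we move to $j$.
\end{enumerate}
Let $A$ be the total number of steps (a) and (b), and $B$ the number of steps (c). We stop at an index between $n-K$ and $n$, so
\begin{equation}\label{count}
n\leq(K+1)(A+B+1).
\end{equation}
Since consecutive points are at distance at most $1$,
\[
-\rho|f|\leq f\cdot(x_n-x_1)\leq\big((K+1)A-B+K\big)|f|.
\]
If $f\neq0$, this gives $B\leq(K+1)A+K+\rho$. The same bound holds if $f=0$, because then $B=0$. Substituting in (\ref{count}), we get $n\leq C^2(A+1)+C\rho$.

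The intervals of the steps (a) and (b) are pairwise disjoint, so at most $s$ steps are of kind (a). Each step (b) provides a vector $t$, supported on its interval, with $\sum t_i\xi_i=0$ and $Q(t)<0$. By (\ref{add}), $Q$ is negative definite on the span of these vectors, whose dimension is at least $A-s$.
\end{proof}

\section{Topology of the configuration spaces}

Consider a revolute chain of type $(r,\delta)$ and a pose $g\in G$, and put
\[
\rho=|gp_n-p_1|.
\]
We lock a set $S$ of $s<n$ joints at arbitrary values (the main case is $S=\emptyset$). This defines a torus $T\subseteq\T^n$ of dimension $n-s$. The \emph{configuration space} is
\[
M=\{\theta\in T\mid F(\theta)=g\}.
\]
We will compare it with the \emph{homotopy fiber}
\[
P=\{(\theta,\gamma)\mid\theta\in T,\ \gamma:[0,1]\to G\text{ continuous},\ \gamma(0)=F(\theta),\ \gamma(1)=g\},
\]
which contains $M$ as the set of pairs with $\gamma$ constant.

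\subsection{The discrete action sum}

Place the origin at $p_n$. We identify $G$ with $SO(3)\times\R^3$, so that the second component of $y\in G$ is $yp_n$. The product of a bi-invariant metric on $SO(3)$ with the Euclidean metric is a complete left-invariant metric on $G$. Denote by $d$ its distance and by $\iota$ its injectivity radius.

We take the discrete Lagrangian $L(h)=d(1,h)^2$ and form its action sum on sequences with a prescribed product (see \cite{We} and \cite[Section 4.1]{MMM}). The sequences that we use are
\[
g_1\cdots g_n\,h_1\cdots h_N=g,
\]
where $g_i=\exp(\theta_i\eta_i)$, $\theta\in T$, and only the free factors $h_a\in G$ contribute to the action. In terms of the partial products $y_a=F(\theta)h_1\cdots h_a$, the \emph{action} is
\[
E(\theta,y_1,\dots,y_{N-1})=N\sum_{a=1}^NL(h_a)=N\sum_{a=1}^Nd(y_{a-1},y_a)^2,
\]
with $y_0=F(\theta)$ and $y_N=g$. For $0<b<N\iota^2$, let
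\[
X_{N,b}=\{E<b\}\subseteq T\times G^{N-1}.
\]
The function $E:X_{N,b}\to[0,b)$ is smooth and proper, and its zero set is $M$. Joining the points $y_a$ by minimizing geodesics, we obtain a continuous map $X_{N,b}\to P$ which is the identity on $M$.

\begin{proposition}\label{critical}
Every critical point of $E$ in $X_{N,b}\setminus M$ has Morse index at least $(n-C\rho)/C^2-s-1$.
\end{proposition}

\begin{proof}
The discrete Euler-Lagrange equations for $y_1,\dots,y_{N-1}$ say that $y_0,\dots,y_N$ are equally spaced points of an unbroken geodesic (see \cite[\S 16]{Mi}). Since $E>0$, we have $y_0\neq y_1$. Hence the wrench
\[
\mu(\xi)=\frac{d}{du}\Big|_{u=0}N\,d\big(\exp(u\xi)y_0,\,y_1\big)^2
\]
is not zero. By (\ref{BCH}), the equations $\partial E/\partial\theta_i=0$ mean that $\mu(\xi_i)=0$ for $i\notin S$.

The $\R^3$-component of the geodesic is the segment from $x_n$ to $gp_n$. Taking $\xi=(0,v)$, we see that the force of $\mu$ is
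\[
f=2N(x_n-y_1p_n)=2(x_n-gp_n).
\]
Therefore,
\[
f\cdot(x_n-x_1)=2|x_n-gp_n|^2+f\cdot(gp_n-p_1)\geq-\rho|f|.
\]

Now, let $t$ satisfy $t_i=0$ for $i\in S$ and $\sum t_i\xi_i=0$. Replace $\theta$ by $\theta+ut$ and keep $y_1,\dots,y_{N-1}$ fixed. By (\ref{BCH}), the second derivative of $E$ at $u=0$ is $Q(t)$. The result follows from Theorem \ref{index}.
\end{proof}

\subsection{The connectivity theorem}

Recall that a pair $(X,M)$ is \emph{$k$-connected} if every map $(D^j,\partial D^j)\to(X,M)$, with $0\leq j\leq k$, is homotopic relative to the boundary to a map into $M$. In that case the inclusion induces isomorphisms on $\pi_j$ and $H_j$ for $j<k$.

We need a variant of \cite[Lemma 22.5]{Mi} in which the set of minima may be singular.

\begin{lemma}\label{morse}
Let $E:X\to[0,b)$ be a smooth proper function on a manifold. Suppose that $M=E^{-1}(0)$ is locally contractible and that every critical point outside $M$ has index at least $k+1$. Then $(X,M)$ is $k$-connected.
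\end{lemma}

\begin{proof}
The compact set $M$ is a neighborhood retract \cite[Theorem A.7]{Ha}. Joining each point to its retraction by a short geodesic, we find a neighborhood $U$ of $M$ which can be deformed into $M$, inside $X$, keeping $M$ fixed.

Given a map $(D^j,\partial D^j)\to(X,M)$ with $j\leq k$, choose regular values $0<b_0<b_1<b$ such that $\{E\leq b_0\}\subseteq U$ and the image of the map lies in $\{E\leq b_1\}$. A $C^2$-small perturbation, supported in $\{b_0<E<b_1\}$, turns $E$ into a Morse function on this region whose critical points still have index at least $k+1$. Hence $\{E\leq b_1\}$ is obtained from $\{E\leq b_0\}$, up to homotopy, by attaching cells of dimension at least $k+1$. Our map can therefore be deformed, relative to the boundary, into $\{E\leq b_0\}$ and then into $M$.
\end{proof}

\begin{theorem}\label{main}
Consider a revolute chain of type $(r,\delta)$ with $n$ joints, $s$ of which are locked, and a pose $g$ with $|gp_n-p_1|=\rho$. Let $k\geq1$ be an integer such that
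\begin{equation}\label{range}
n\geq C^2(k+s+2)+C\rho,
\end{equation}
where $C$ is the constant of Section 3, which depends only on $(r,\delta)$. Then:
\begin{enumerate}
\item The pair $(P,M)$ is $k$-connected.
\item $P$ is homotopy equivalent to $\T^{n-s-1}\times\Omega S^2$.
\item $M$ is nonempty and path connected. For $j<k$, its groups $\pi_j$ and $H_j$ are those of $\T^{n-s-1}\times\Omega S^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $M$ is a real algebraic set in the variables $\cos\theta_i,\sin\theta_i$, so it is locally contractible. By (\ref{range}), Proposition \ref{critical} and Lemma \ref{morse}, all the pairs $(X_{N,b},M)$ are $k$-connected.

Consider a map $(D^j,\partial D^j)\to(P,M)$ with $j\leq k$. Its paths form an equicontinuous family. For large $N_0$, we may deform each path $\gamma$, along short geodesics, into the broken geodesic with vertices $\gamma(a/N_0)$. This deformation fixes $\theta$, the endpoints and the constant paths. The actions of the broken geodesics are smaller than some number $b$, and they do not change when all the segments are divided into the same number of equal parts. Choose a multiple $N$ of $N_0$ with $N\iota^2>b$. The deformed map factors through $(X_{N,b},M)$, so it can be deformed into $M$.

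\medskip

(ii) The homotopy type of $P$ depends only on the homotopy class of $F|_T$. Move the locked angles to $0$, and move all the lines $\eta_i$ to a single line $\eta$. This deforms $F|_T$ into the map
\[
\theta\longmapsto\exp\Big(\sum_{i\notin S}\theta_i\,\eta\Big).
\]
Taking the sum of the free angles as one coordinate, we write $T=\T^{n-s-1}\times SO(2)$. The map becomes the projection onto $SO(2)$ followed by the inclusion in $G$. The homotopy fiber of this inclusion is $\Omega(G/SO(2))\simeq\Omega S^2$.

\medskip

(iii) This follows from (i) and (ii), because $\Omega S^2$ is path connected.
\end{proof}

\subsection{Openness of the pose map}

The index estimate also gives local information at singular configurations. We use the following criterion \cite[Theorem 20.3]{AS}. Let $\theta$ be a critical point of corank $m$ of a smooth map $F$. Suppose that, for every nonzero covector $\mu$ annihilating the image of $T_\theta F$, the Hessian $\mu\operatorname{Hess}_\theta F$ has negative index at least $m$ on $\ker T_\theta F$. Then $F$ is \emph{open at $\theta$}, that is, it maps every neighborhood of $\theta$ onto a neighborhood of $F(\theta)$.

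\begin{corollary}\label{open}
The pose map of a chain of type $(r,\delta)$ is open at every configuration such that $n\geq7C^2+C|x_n-x_1|$.
\end{corollary}

\begin{proof}
At a regular point there is nothing to prove. At a critical point, (\ref{BCH}) identifies the covectors in the criterion with the wrenches annihilating all the $\xi_i$, and $\mu\operatorname{Hess}_\theta F$ with $Q$. Theorem \ref{index}, with $S=\emptyset$ and $\rho=|x_n-x_1|$, shows that the index is at least $6$.
\end{proof}

\section{Examples}

\subsection{Ring molecules}

We apply Theorem \ref{main}, with $s=0$, to Example 2 of Section \ref{chains}.

\begin{theorem}\label{rings}
For every $\varepsilon>0$ there exist $c>0$ and $n_0$ with the following property. If $M$ is the conformation space of an $\varepsilon$-bounded ring with $n\geq n_0$ bonds, then:
\begin{enumerate}
\item $M$ is nonempty and path connected, and $\pi_1(M)\cong\Z^n$.
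\item $\pi_j(M)\cong\pi_{j+1}(S^2)$ for $2\leq j\leq cn$.
\item $H_j(M;\Z)$ is free of rank $\sum_{i=0}^{j}\binom{n-1}{i}$ for $j\leq cn$.
\end{enumerate}
In particular, this holds for $M_n(\alpha)$, for every $\alpha\in(0,\pi)$, with $\varepsilon=\sin\alpha$.
\end{theorem}

\begin{proof}
By (\ref{ringends}), we may take $k=\lfloor(n-C)/C^2\rfloor-2$ in Theorem \ref{main}. For large $n$, this exceeds both $1$ and $n/(2C^2)$. It remains to recall that $\pi_j(\Omega S^2)=\pi_{j+1}(S^2)$ and that $H_j(\Omega S^2;\Z)=\Z$ for all $j\geq0$.
\end{proof}

\begin{remark}
The total curvature of a closed polygon is at least $2\pi$, so $M_n(\alpha)$ is empty when $n(\pi-\alpha)<2\pi$. Thus, $n_0$ must depend on $\varepsilon$. The linear order of the range in (iii) cannot be improved, since we will see that $\dim M=n-6$.
\end{remark}

\subsection{Concerted rotations}

Let $M\subseteq\T^n$ be the conformation space of an $\varepsilon$-bounded ring. In this subsection the indices are taken modulo $n$. A \emph{concerted rotation} is a path in $M$ along which all the torsion angles are constant, except for seven consecutive ones. It moves four atoms and leaves the rest of the ring rigid. This is the continuous form of the move of \cite{DBT}.

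We call $I_j=\{j,\dots,j+5\}$ a \emph{window}. The four torsion angles $\theta_{j+1},\dots,\theta_{j+4}$ determine the open polygon formed by the six bonds in $I_j$, up to a motion. Let $Z_j\subseteq\T^n$ be the set where the lines of these bonds are linearly dependent in $\g$. It is a real algebraic set defined by a condition on these four angles. The window is \emph{singular} at $\theta$ if $\theta\in Z_j$, and \emph{regular} otherwise.

\begin{lemma}\label{six}
$Z_j$ is a proper subset of $\T^n$.
\end{lemma}

\begin{proof}
Denote the vertices of the open polygon by $y_0,\dots,y_6$, and the plane through $y_1,y_2,y_3$ by $\Pi$. We choose the four torsion angles in turn. First, take $y_0\in\Pi$. Next, take $y_4\notin\Pi$ with $y_4-y_3$ not orthogonal to $\Pi$. The circle described by $y_5$ is then not contained in $\Pi$, and we take $y_5\notin\Pi$. Finally, take $y_3,y_4,y_5,y_6$ not coplanar.

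Suppose that $\mu$ annihilates the six lines. By (\ref{mu}), $\tau(y_i)=\lambda_ib_i$ for $i=1,3,5$, where $b_i$ is a unit normal to the plane through $y_{i-1},y_i,y_{i+1}$. Since $(\tau(y)-\tau(y'))\cdot(y-y')=0$ for all $y,y'$, we have
\[
\lambda_i\,b_i\cdot(y_i-y_l)=\lambda_l\,b_l\cdot(y_i-y_l),\qquad i,l\in\{1,3,5\}.
\]
Our choices imply that $b_1\cdot(y_1-y_3)=0$, while $b_3\cdot(y_1-y_3)$, $b_5\cdot(y_3-y_5)$ and $b_1\cdot(y_1-y_5)$ are not zero. We deduce successively that $\lambda_3$, $\lambda_5$ and $\lambda_1$ vanish. The points $y_1,y_3,y_5$ are not collinear, so $\mu=0$.
\end{proof}

Let $\Sigma\subseteq M$ be the closed algebraic set of conformations which have two disjoint singular windows.

\begin{theorem}\label{conrot}
If $n$ is sufficiently large in terms of $\varepsilon$, then:
\begin{enumerate}
\item $\dim\Sigma\leq n-8$.
\item $M\setminus\Sigma$ is a connected analytic manifold of dimension $n-6$ and it is dense in $M$. In particular, the real algebraic set $M$ is irreducible.
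\item Any two conformations in $M\setminus\Sigma$ are joined by a finite sequence of concerted rotations.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M'$ be the open subset of $M$ where some window is regular. It contains $M\setminus\Sigma$. By (\ref{BCH}) and the implicit function theorem, $M'$ is an analytic manifold of dimension $n-6$, with tangent spaces $\{t\mid\sum t_i\xi_i=0\}$. Near a point where $I_j$ is regular, the torsion angles outside $I_j$ are coordinates on $M'$.

\medskip

(i) Fix two disjoint windows $I_j$ and $I_l$, and consider $M\cap Z_j\cap Z_l$. Near a point which has a regular window disjoint from both, the above coordinates and Lemma \ref{six} show that this set has dimension at most $n-8$. For large $n$, each of the remaining points has eight pairwise disjoint singular windows. By Lemma \ref{six}, such points form a subset of $\T^n$ of dimension at most $n-8$.

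\medskip

(ii) For large $n$, Theorem \ref{main} applies with $k=1$ whenever at most $12$ joints are locked. Let $\theta,\theta'\in M'$ have regular windows $I$ and $I'$, respectively. Choose a window $J$ disjoint from both, and values $\phi$ of the angles in $J$ for which $J$ is regular. The three sets
\[
\{\psi\in M\mid\psi|_I=\theta|_I\},\qquad\{\psi\in M\mid\psi|_J=\phi\},\qquad\{\psi\in M\mid\psi|_{I'}=\theta'|_{I'}\}
\]
are contained in $M'$. By Theorem \ref{main}, they are path connected, and the second one meets the other two. Hence $M'$ is connected. By (i), $M\setminus\Sigma=M'\setminus\Sigma$ is connected and dense in $M'$.

To see that $M'$ is dense in $M$, write $F=F_1F_2$, where $F_1$ is the product of the first $n-6$ factors. At $\theta\in M$ we have $|x_{n-6}-x_1|\leq7$. Thus, by Corollary \ref{open}, $F_1$ is open at $(\theta_1,\dots,\theta_{n-6})$. By Lemma \ref{six}, an arbitrarily small change of the last six angles makes their window regular. We can then solve $F_1=gF_2^{-1}$ by a small change of the other angles. This gives points of $M'$ arbitrarily close to $\theta$.

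Finally, if a product of two polynomials vanishes on $M$, one of the factors vanishes on a nonempty open subset of $M\setminus\Sigma$. By analyticity and density, it vanishes on $M$.

\medskip

(iii) Fix a volume form $\det$ on $\g$ and consider the vector fields
\[
Y_j=\sum_{i=0}^6(-1)^i\det\big(\xi_j,\dots,\widehat{\xi_{j+i}},\dots,\xi_{j+6}\big)\,\frac{\partial}{\partial\theta_{j+i}} .
\]
By Cramer's rule they are tangent to $M'$. Their integral curves in $M'$ are concerted rotations. The coefficient of $\partial/\partial\theta_j$ in $Y_j$ is not zero when $I_{j+1}$ is regular.

At a point of $M\setminus\Sigma$, any two singular windows intersect. For $n\geq16$, this implies that their initial indices lie in a set of six consecutive indices. So there exists $a$ such that $I_{a+1},\dots,I_{a+n-6}$ are regular. The $n-6$ vectors $Y_a,\dots,Y_{a+n-7}$ are then in echelon form with respect to the order $a,\dots,a+n-1$, and they form a basis of the tangent space. Composing their flows, we reach a neighborhood of the point.

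Thus, the relation of being joined by concerted rotations has open equivalence classes in $M\setminus\Sigma$. By (ii), there is only one class.
\end{proof}

\subsection{A chain with many self-motion manifolds}

Fix angles $0<\alpha<\beta<\pi$. We consider the polygonal chain with $n=2q$ unit bonds and vertices $y_0,\dots,y_{2q}$, whose bond angle is $\alpha$ at the odd vertices and $\beta$ at the interior even ones. It is of type $(4,\delta)$, with $\delta$ independent of $q$. At full extension, its interior even vertices are fold points in the sense of \cite{BS}.

\begin{theorem}\label{many}
For $q\geq4$, there is a nonempty open set of regular values $g$ of the pose map such that $F^{-1}(g)$ has at least
\[
\binom{q-1}{\lfloor(q-1)/2\rfloor}-2
\]
connected components. In particular, an arm with $14$ revolute joints may have at least $18$ self-motion manifolds.
\end{theorem}

\begin{proof}
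The first bond is fixed, the angles $\theta_1,\dots,\theta_{n-1}$ determine the polygon, and $\theta_n$ rotates the hand about the last bond. So a fiber of $F$ may be identified with the set of polygons whose first and last bonds are prescribed.

Consecutive even vertices are at distance $\ell=2\sin(\alpha/2)$. Therefore $|y_{2q}-y_0|\leq q\ell$. If equality holds then, placing the origin at $y_0$,
\[
y_{2j}=j\ell\,e,\qquad y_{2j-1}=(j-\tfrac12)\ell\,e+\cos(\alpha/2)\,\nu_j,
\]
where $e$ and $\nu_j$ are unit vectors and $\nu_j\perp e$. The condition on the angle at $y_{2j}$ reads
\[
\cos\beta=-\sin^2(\alpha/2)+\cos^2(\alpha/2)\,\nu_j\cdot\nu_{j+1}.
\]
Since $\alpha<\beta<\pi$, it means that $\nu_{j+1}$ is obtained from $\nu_j$ by a rotation about $e$ through $\pm\varphi$, for a fixed $\varphi\in(0,\pi)$.

Fix $e$ and $\nu_1$ compatible with the first bond. The sequences of $q-1$ signs with exactly $\lfloor(q-1)/2\rfloor$ positive terms give the same $\nu_q$. Thus, they define points of a single fiber $F^{-1}(g_0)$. This fiber is finite, since all its polygons are fully extended. We discard the alternating sequences, of which there are at most two. For each of the others, $\nu_j$ takes at least three distinct values.

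Let $\theta$ be one of the remaining points and let $\mu$ annihilate all its axes. By (\ref{mu}),
\[
\tau(y_{2j-2})\cdot\big(\tfrac{\ell}{2}e+\cos(\alpha/2)\nu_j\big)=0,\qquad
\tau(y_{2j})\cdot\big(\tfrac{\ell}{2}e-\cos(\alpha/2)\nu_j\big)=0 .
\]
Adding these equations, we get $\cos(\alpha/2)\,(f\times e)\cdot\nu_j=\tau_0\cdot e$ for all $j$. Three distinct points of a circle are not collinear, so $f\times e=0$ and $\tau_0\cdot e=0$. Then $\tau_0\cdot\nu_j=0$ for all $j$, and $\tau_0=0$.

Let $R$ be the function on $G$ which assigns to a pose the distance $|y_{2q}-y_0|$. Its differential at $g_0$ corresponds, by right translation, to the wrench with $f=e$ and $\tau_0=0$. We have proved that the image of $T_\theta F$ is the kernel of $dR$. Complete $R$ to coordinates $(R,u)\in\R\times\R^5$ near $g_0$, with $u(g_0)=0$. Then $u\circ F$ is a submersion at $\theta$.

Hence we may choose pairwise disjoint compact neighborhoods $U_\theta$ of our points, with coordinates $(u,w)$ ranging over a product of balls centered at $0$ in $\R^5\times\R^{n-5}$. We choose them so that $\theta=(0,0)$ is the only point of $F^{-1}(g_0)$ in $U_\theta$. On the slice $u=0$, the function $R\circ F$ attains its maximum $q\ell$ only at $w=0$. By continuity there exists $\epsilon>0$ such that, for all small $u$ and in each $U_\theta$,
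\begin{align*}
R\circ F&>q\ell-\epsilon&&\text{at }w=0,\\
R\circ F&<q\ell-2\epsilon&&\text{on the boundary of the $w$-ball}.
\end{align*}
If $g$ has small $u$ and $q\ell-2\epsilon<R(g)<q\ell-\epsilon$, then $F^{-1}(g)$ meets each $U_\theta$ and misses its boundary. Thus, it has a component in each $U_\theta$. Finally, the regular values of $F$ form a dense open set, by Sard's theorem and the compactness of $\T^n$.
\end{proof}

\section{Conclusions and outlook}

We have determined the homotopy and homology groups of the configuration space of a long revolute chain, in a linear range of degrees, when its ends are not too far apart. They do not depend on the lengths and angles of the links. For long ring molecules this gives connectedness, irreducibility and the transitivity of concerted rotations on a dense open set. So the separation between the chair and the boat of cyclohexane, and the two irreducible pieces observed for cyclooctane, are features of short rings. On the other hand, no bound independent of $n$ holds for the number of self-motion manifolds over all poses.

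The main question left open is the size of the threshold. For rational $\delta$, the statement of Corollary \ref{window} for a given $K$ is a first order sentence over the reals, so $K$ can be computed in principle. We have no useful estimate for it. In particular, our results do not decide whether $M_n(\alpha)$ is connected for the tetrahedral angle and every $n\geq8$. It would also be of interest to find the best constant $c$ in Theorem \ref{rings}, to bound the number of concerted rotations in Theorem \ref{conrot}, and to take excluded volume into account.

\begin{thebibliography}{99}

\bibitem{ABL} A. Agrachev, F. Boarotto and A. Lerario, Homotopically invisible singular curves, {\sl Calc. Var. Partial Differential Equations} {\bf 56} (2017), article 105.

\bibitem{AG} A. Agrachev and R. Gamkrelidze, Symplectic geometry for optimal control, in {\sl Nonlinear Controllability and Optimal Control}, Dekker, New York, 1990.

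\bibitem{AS} A. Agrachev and Yu. Sachkov, {\sl Control Theory from the Geometric Viewpoint}, Springer, Berlin, 2004.

\bibitem{BL} U. Bauer and F. Lenzen, Inferring a cell structure on the space of cyclooctane conformations, arXiv:2502.20149.

\bibitem{BS} C. Borcea and I. Streinu, Extremal configurations of hinge structures, arXiv:0812.1375.

\bibitem{Bu} J. W. Burdick, On the inverse kinematics of redundant manipulators: characterization of the self-motion manifolds, {\sl Proc. IEEE Int. Conf. Robotics and Automation} (1989), 264--270.

\bibitem{CTAT} T. Cohn, L. Tang, A. Amice and R. Tedrake, A framework for combining optimization-based and analytic inverse kinematics, arXiv:2602.05092.

\bibitem{Cr} G. M. Crippen, Exploring the conformation space of cycloalkanes by linearized embedding, {\sl J. Comput. Chem.} {\bf 13} (1992), 351--361.

\bibitem{DBT} L. R. Dodd, T. D. Boone and D. N. Theodorou, A concerted rotation algorithm for atomistic Monte Carlo simulation of polymer melts and glasses, {\sl Molecular Physics} {\bf 78} (1993), 961--996.

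\bibitem{FS} M. Farber and D. Sch\"utz, Homology of planar polygon spaces, {\sl Geom. Dedicata} {\bf 125} (2007), 75--92.

\bibitem{GS} N. G\={o} and H. A. Scheraga, Ring closure and local conformational deformations of chain molecules, {\sl Macromolecules} {\bf 3} (1970), 178--187.

\bibitem{Ha} A. Hatcher, {\sl Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HK} J.-C. Hausmann and A. Knutson, The cohomology ring of polygon spaces, {\sl Ann. Inst. Fourier} {\bf 48} (1998), 281--321.

\bibitem{KM} M. Kapovich and J. Millson, On the moduli space of polygons in the Euclidean plane, {\sl J. Differential Geom.} {\bf 42} (1995).

\bibitem{MMM} J. C. Marrero, D. Mart\'{\i}n de Diego and E. Mart\'{\i}nez, Discrete Lagrangian and Hamiltonian mechanics on Lie groupoids, {\sl Nonlinearity} {\bf 19} (2006), 1313--1348.

\bibitem{MTCW} S. Martin, A. Thompson, E. A. Coutsias and J.-P. Watson, Topology of cyclo-octane energy landscape, {\sl J. Chem. Phys.} {\bf 132} (2010), 234115.

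\bibitem{MT} R. J. Milgram and J. C. Trinkle, The geometry of configuration spaces for closed chains in two and three dimensions, {\sl Homology Homotopy Appl.} {\bf 6} (2004), 237--267.

\bibitem{Mi} J. Milnor, {\sl Morse Theory}, Princeton University Press, 1963.

\bibitem{OH} J. O'Hara, The configuration space of equilateral and equiangular hexagons, {\sl Osaka J. Math.} {\bf 50} (2013), arXiv:1105.5046.

\bibitem{We} A. Weinstein, Lagrangian mechanics and groupoids, {\sl Fields Inst. Commun.} {\bf 7} (1996), 207--231.

\end{thebibliography}

\end{document}
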